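# The exact number of representations needed for rectangle placements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A representation prescribes, for each pair among $n$ rectangles, one of the relations west, east, south or north. Silvanus and Vygen asked how many representations are needed to cover all non-overlapping placements. They proved bounds of roughly $n!\,6.83^n$ and $n!\,11.09^n$. We show that the answer is exactly $n!\,B_n$ for every $n$, where $B_n=\Theta(8^n/n^4)$ is the Baxter number. The answer is unchanged if arbitrary convex sets are allowed in place of representations. The lower bound uses the midpoint certificates with which Badger proved that eight squares need 23 packing strategies. We also prove that $n$ squares need at least $n!\,2^{-O(\sqrt n\log n)}$ strategies.

## 1. Introduction

A *placement* is a list of $n$ axis-parallel rectangles
$$R_i=[x_i,x_i']\times[y_i,y_i']$$
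with positive side lengths and pairwise disjoint interiors. We regard it as a point of $\mathbb R^{4n}$ and write $\mathcal P_n$ for the set of all placements. Rectangle $i$ is *west* of $j$ if $x_i'\le x_j$, and *south* of $j$ if $y_i'\le y_j$. East and north are the converse relations. All four relations are transitive.

A *representation* chooses one of the four relations for every pair. It *represents* the placements in which all the chosen relations hold. These placements form a convex set. A family of representations is *complete* if every placement is represented by one of its members. Let $\mathrm{CR}_n$ be the least size of a complete family.

The theoretically fastest exact algorithms for placement problems such as wirelength minimization enumerate a complete family and optimize over each member [12]. This motivates the question of Silvanus and Vygen: how small can a complete family be?

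### Previous results

The sequence pairs of Jerrum [6] and of Murata, Fujiyoshi, Nakatake and Kajitani [9] give $\mathrm{CR}_n\le (n!)^2$. The floorplan count of Shen and Chu [10] gives $O(n!\,32^n/n^{4.5})$. The best bounds I know of are those of Silvanus and Vygen [12], which are also the ones quoted in the November 2026 version of [3]:
$$
\Omega\!\left(\frac{n!}{n^4}\,(4+2\sqrt2)^n\right)\le \mathrm{CR}_n\le
O\!\left(\frac{n!}{n^6}\Big(\frac{11+5\sqrt5}{2}\Big)^n\right).
$$
They remark that it is unknown whether lower bounds on the number of floorplans transfer to $\mathrm{CR}_n$.

Silvanus [11] computed the minimum for small $n$. He conjectured that optimal families come from a class of pattern-avoiding permutations connected with Baxter permutations, and the credit for anticipating the form of the answer is his. I cite that thesis from memory. I expect the class used below to be his, but I have not compared the definitions.

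### New results

The Baxter numbers $1,2,6,22,92,422,2074,\dots$ are given by [5]
$$
B_n=\sum_{k=1}^n\frac{\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}}{\binom{n+1}{1}\binom{n+1}{2}}=\Theta\!\left(\frac{8^n}{n^4}\right).
$$

**Theorem 1.** For every $n\ge1$,
$$\mathrm{CR}_n=n!\,B_n .$$
An optimal family consists of the sequence pairs that avoid the boxed patterns $2143$ and $3412$. Moreover, $\mathcal P_n$ is not a union of fewer than $n!\,B_n$ convex sets.

Section 5 derives two consequences. Wirelength placement can be solved in time $n!\,8^n$, up to polynomial factors. We also obtain the exact number of integer variables needed to model non-overlap.

Badger [3, 4] studies a weaker notion of completeness. For $s_1\ge\dots\ge s_n\ge0$, let $L_n^*(s)$ be the side of the smallest square that holds axis-parallel squares of sides $s_i$. A *strategy* is a pair of partial orders, horizontal and vertical, such that any two indices are comparable in at least one of them. Its *cost* is the largest side sum of a chain in either order, a convex function of $s$. Let $m(n)$ be the least number of strategies whose costs have pointwise minimum $L_n^*$.

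Badger proves $m(6)=1$, $m(7)=3$ and $m(8)=23$. He shows that $m(n)$ is not polynomially bounded unless the polynomial hierarchy collapses. He also points out that lower bounds for $\mathrm{CR}_n$ do not apply to $m(n)$. We determine $m(n)$ up to a simply exponential factor, unconditionally.

**Theorem 2.** We have
$$n!\,2^{-O(\sqrt n\log n)}\le m(n)\le n!\,B_n.$$
The lower bound holds for every expression of $L_n^*$ as a minimum of convex functions.

### Method

Badger's minimality proof [4, §5.2] gives one certificate for each of his strategies, such that the midpoint of any two certificates is infeasible. No convex piece can then contain two certificates.

We find such certificates for all $n$. For Theorem 1 they are the labelled *diagonal rectangulations*, which are known objects [1, 7]. The matching upper bound comes from an exchange that removes one forbidden pattern without creating the other.

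The proof of Theorem 1 uses two published facts, stated below as Facts A and B.

## 2. Sequence pairs and boxes

A *sequence pair* is a pair $(\pi,\rho)$ of linear orders on the $n$ labels. It defines the following representation. For $i<_\pi j$,

- $i$ is south of $j$ if $i<_\rho j$;
- $i$ is west of $j$ if $j<_\rho i$.

A pair of the second kind is an *inversion*.

**Fact A** ([6, 9]; see also [12]). Every placement is represented by some sequence pair.

Four labels $a<_\pi b<_\pi c<_\pi d$ form a *box* if no fifth label lies both between two of them in $\pi$ and between two of them in $\rho$. The box has

- *type I* if $b<_\rho a<_\rho d<_\rho c$;
- *type II* if $c<_\rho d<_\rho a<_\rho b$.

In the terminology of [2], these are the boxed patterns $2143$ and $3412$. A sequence pair is *good* if it has no box of either type.

We use two symmetries.

**(S1)** Interchanging $\pi$ and $\rho$ preserves the inversions and the boxes of each type.

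**(S2)** Reversing $\rho$ interchanges the two types, and interchanges inversions with non-inversions. If $(\pi,\rho)$ represents a placement, then the pair with $\rho$ reversed represents its reflection in the line $x=y$.

It is convenient to name each label by its rank in $\rho$ and to list the labels in the order $\pi$. This gives a *word* $w$, which is a permutation of $1,\dots,n$. Each word arises from exactly $n!$ sequence pairs.

Let $w[s,t]$ be the subword formed by the letters with values in $[s,t]$. A *factor* is a block of consecutive letters. Four letters with minimum $s$ and maximum $t$ form a box exactly when they form a factor of $w[s,t]$. Thus:

- a type I box is a factor $p\,s\,t\,q$ of some $w[s,t]$ with $p<q$;
- a type II box is a factor $p\,t\,s\,q$ of some $w[s,t]$ with $p>q$.

Let $G_n$ be the number of good words of length $n$.

## 3. Good sequence pairs are complete

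Let $a,b,c,d$ be a type I box of $w$, so that $b<a<d<c$. Consider the factor of $w$ that starts at $b$ and ends at $c$. By the box condition, each of its letters is either *low* (at most $b$) or *high* (at least $c$).

The *$\pi$-exchange* rewrites this factor as its high letters followed by its low letters, keeping the order within each group. It leaves $\rho$ unchanged. Every pair whose order changes becomes an inversion, and $\{b,c\}$ is such a pair.

The *$\rho$-exchange* is the same operation with the roles of $\pi$ and $\rho$ interchanged. Explicitly, each label in the $\rho$-interval from $a$ to $d$ is either *early* ($\le_\pi a$) or *late* ($\ge_\pi d$). The exchange moves the late labels ahead of the early ones within this interval.

**Lemma 3.** Either exchange strictly increases the number of inversions. If there is no type II box before the exchange, there is none after it.

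*Proof.* By (S1) it suffices to treat the $\pi$-exchange. The first assertion was noted above.

Let $w'$ be the new word. Suppose that $p\,t\,s\,q$ is a factor of $w'[s,t]$ with $p>q$. We show that $w$ also has a type II box.

If $[s,t]$ does not contain both $b$ and $c$, it does not contain both a low and a high letter. Then $w'[s,t]=w[s,t]$, and we are done.

So assume $s\le b<c\le t$. Write
$$w[s,t]=X\,Y\,Z,\qquad w'[s,t]=X\,Y^+\,Y^-\,Z,$$
where $Y$ runs from $b$ to $c$, and $Y^+$ and $Y^-$ are its high and low subwords. The word $Y^+$ ends with $c$, and $Y^-$ begins with $b$.

We have $t\notin Y^-$ and $s\notin Y^+$. This leaves three positions for the factor $t\,s$.

1. *It straddles the boundary between $Y^+$ and $Y^-$.* Then $t=c$ and $s=b$. Since $a\,b\,c\,d$ is a factor of $w[b,c]$, we get $p=a<d=q$, a contradiction.

2. *It lies in $X$.* If $q\in X$, the same box occurs in $w$. Otherwise $q$ is the first letter of $Y^+$, so $p>q>b$. Then $p\,t\,s\,b$ is a factor of $w[s,t]$, and it is a type II box.

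3. *It lies in $Z$.* If $p\in Z$, the same box occurs in $w$. Otherwise $p$ is the last letter of $Y^-$, so $c>p>q$. Then $c\,t\,s\,q$ is a factor of $w[s,t]$, and it is a type II box. ∎

The dichotomy at the start of the next proof also underlies the upper bound in [12].

**Lemma 4.** Suppose that $(\pi,\rho)$ represents a placement $P$ and has a type I box $a,b,c,d$. Then at least one of the two exchanges gives a sequence pair that again represents $P$.

*Proof.* In $P$, rectangle $a$ is west of $b$, and $c$ is west of $d$. Compare the left edges of $b$ and $d$.

*Case $x_d\le x_b$.* Then $c$ is west of $b$.

- A high letter $f\ne c$ satisfies $f<_\pi c$ and $c<_\rho f$, so $f$ is west of $c$.
- A low letter $e\ne b$ satisfies $b<_\pi e$ and $e<_\rho b$, so $b$ is west of $e$.

By transitivity, every high letter is west of every low letter. These are the only new relations that the $\pi$-exchange requires.

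*Case $x_b\le x_d$.* Then $a$ is west of $d$.

- An early label $f\ne a$ satisfies $f<_\pi a$ and $a<_\rho f$, so $f$ is west of $a$.
- A late label $e\ne d$ satisfies $d<_\pi e$ and $e<_\rho d$, so $d$ is west of $e$.

Hence every early label is west of every late label. These are the only new relations that the $\rho$-exchange requires. ∎

**Proposition 5.** Every placement is represented by a good sequence pair. Hence $\mathrm{CR}_n\le n!\,G_n$.

*Proof.* Consider the sequence pairs that represent a placement $P$. By Fact A there is at least one. By Lemmas 3 and 4, a pair with the most inversions has no type I box. Apply this to the reflected placement and use (S2). It follows that a pair representing $P$ with the fewest inversions has no type II box.

We can therefore choose, among the pairs that represent $P$ and have no type II box, one with the most inversions. If it had a type I box, Lemmas 3 and 4 would give another such pair with more inversions. So it is good. ∎

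## 4. The certificates

For $1\le i,j\le n$, the *cell* $(i,j)$ is the square $[i-1,i]\times[j-1,j]$. A *diagonal rectangulation* $T$ is a partition of these $n^2$ cells into rectangles $T_1,\dots,T_n$ such that $T_k$ contains the cell $(k,k)$.

**Fact B** ([1, 7]). There are exactly $B_n$ diagonal rectangulations.

Write $T(i,j)$ for the index of the rectangle that contains the cell $(i,j)$. Then
$$\min(i,j)\le T(i,j)\le\max(i,j),\tag{1}$$
since otherwise that rectangle would contain a second diagonal cell.

For a permutation $\lambda$ of $1,\dots,n$, let $P(T,\lambda)$ be the placement in which rectangle $p$ is $T_{\lambda(p)}$.

**Proposition 6.** If $(T,\lambda)\ne(T',\lambda')$, then the midpoint of $P(T,\lambda)$ and $P(T',\lambda')$ has two rectangles with overlapping interiors.

*Proof.* Rectangle $p$ of the midpoint is the Minkowski average
$$\tfrac12\big(T_{\lambda(p)}+T'_{\lambda'(p)}\big).$$
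Suppose that these rectangles have pairwise disjoint interiors.

*The labellings agree.* Put $\mu_p=(\lambda(p)+\lambda'(p))/2\in[1,n]$. Rectangle $p$ contains the square $[\mu_p-1,\mu_p]^2$. So the $n$ numbers $\mu_p$ differ pairwise by at least $1$, and they must be $1,\dots,n$ in some order. Consequently
$$
\sum_p(\lambda(p)-\lambda'(p))^2=2\sum_p\lambda(p)^2+2\sum_p\lambda'(p)^2-4\sum_p\mu_p^2=0 .
$$
Thus $\lambda=\lambda'$, and the rectangles of the midpoint are $M_k=\frac12(T_k+T_k')$.

*The rectangulations agree.* Suppose not. Choose a cell with $T(i,j)\ne T'(i,j)$ and $|i-j|$ minimal. By symmetry assume $i<j$. By minimality, $T$ and $T'$ agree on the two neighbouring cells $(i+1,j)$ and $(i,j-1)$.

Suppose that $k=T(i,j)$ satisfies $i<k<j$. Then $T_k$ contains $(i,j)$ and $(k,k)$, so it contains both neighbours. Hence $T_k'$ contains both neighbours, and therefore also $(i,j)$. This is a contradiction. The same argument applies to $T'(i,j)$. By (1), after interchanging $T$ and $T'$ if necessary,
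$$T(i,j)=i,\qquad T'(i,j)=j.$$

Now $T_i$ contains $(i,i)$ and $(i,j)$, hence $(i,j-1)$. So $T_i'$ contains $(i,j-1)$ too. Averaging the cell $(i,j)$ of $T_i$ with the cell $(i,j-1)$ of $T_i'$ shows that $M_i$ contains the cell $(i,j)$ shifted down by $\frac12$.

Likewise, $T_j'$ contains $(j,j)$ and $(i,j)$, hence $(i+1,j)$. So $T_j$ contains $(i+1,j)$ too. Therefore $M_j$ contains the cell $(i,j)$ shifted right by $\frac12$.

The two shifted cells overlap in a square of side $\frac12$, a contradiction. ∎

## 5. The bounds coincide

We assign a different diagonal rectangulation to each good word. The map is a form of the standard map from permutations to diagonal rectangulations [7].

**Proposition 7.** $G_n\le B_n$.

*Proof.* For a word $w$ and $i\le j$, define
$$T^w(i,j)=\text{first letter of }w[i,j],\qquad T^w(j,i)=\text{last letter of }w[i,j].$$

*This is a diagonal rectangulation.* Fix $k$. Let $[k-\alpha,k+\beta]$ be the largest interval of values containing $k$ among which $k$ occurs first. Let $[k-\gamma,k+\delta]$ be the largest among which $k$ occurs last. The cells assigned to $k$ are those with indices in
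$$
\big([k-\alpha,k]\times[k,k+\beta]\big)\ \cup\ \big([k,k+\delta]\times[k-\gamma,k]\big).
$$
Neither $k-1$ nor $k+1$ can occur both before and after $k$. So $\alpha\gamma=\beta\delta=0$, which leaves four cases.

- If $\alpha=\beta=0$ or $\gamma=\delta=0$, the union equals one of its two parts.
- If $\alpha=\delta=0$ or $\beta=\gamma=0$, it is a segment of one column or one row.

In each case it is a rectangle containing $(k,k)$.

*The map is injective on good words.* Suppose that $w\ne w'$ and $T^w=T^{w'}$. Choose a minimal interval $[s,t]$ with $w[s,t]\ne w'[s,t]$.

Every pair of letters in $[s,t]$ other than $\{s,t\}$ has the same order in both words. So $s$ and $t$ occur in opposite orders. No letter lies between them in either subword, since such a letter would force the same order. After interchanging $w$ and $w'$ if necessary,
$$w[s,t]=X\,s\,t\,Z,\qquad w'[s,t]=X\,t\,s\,Z .$$

These two subwords have the same first letter and the same last letter, so $X$ and $Z$ are nonempty. Let $p$ be the last letter of $X$ and $q$ the first letter of $Z$. If $p<q$, then $w$ has a type I box. If $p>q$, then $w'$ has a type II box. So $w$ and $w'$ are not both good. ∎

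**Proof of Theorem 1.** Let $\kappa_n$ be the least number of convex sets with union $\mathcal P_n$. By Proposition 6, no convex subset of $\mathcal P_n$ contains two of the $n!\,B_n$ placements $P(T,\lambda)$. Together with Propositions 5 and 7, this gives
$$n!\,B_n\le\kappa_n\le \mathrm{CR}_n\le n!\,G_n\le n!\,B_n .$$
So equality holds throughout. ∎

In particular, the permutations that avoid boxed $2143$ and boxed $3412$ are counted by the Baxter numbers.

**Corollary 8.** Suppose that a placement problem can be solved in polynomial time once a representation is fixed. Then it can be solved in time $n!\,8^n$ times a polynomial in the input size.

This applies to half-perimeter wirelength minimization, where the restricted problem is a linear program. The previous bound had base $(11+5\sqrt5)/2\approx11.09$ in place of $8$ [12].

*Proof.* Deleting the largest letter of a good word leaves a good word. So the good words of length $k$ can be listed by inserting $k$ in all positions of the good words of length $k-1$ and testing each result. Listing those of length $n$ takes time $8^n\,n^{O(1)}$. Now solve the restricted problem for each of the $n!\,B_n$ good sequence pairs. ∎

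A *mixed-integer convex formulation* of a set $F$ with $p$ integer variables is a convex set $\Omega$ such that
$$F=\{x:(x,y,z)\in\Omega\text{ for some real vector }y\text{ and some }z\in\mathbb Z^p\}.$$
The number of constraints is not restricted.

**Corollary 9.** Let $F$ be the set of placements in $[0,n]^2$ with all side lengths at least $1$. The least number of integer variables in a mixed-integer convex formulation of $F$ is exactly $\lceil\log_2(n!\,B_n)\rceil$. It is attained by a linear formulation with binary variables.

*Proof.* For the lower bound we use the parity argument of Lubin, Vielma and Zadik [8]. All the placements $P(T,\lambda)$ lie in $F$. Lift each to a point of $\Omega$ with integral $z$. If $2^p<n!\,B_n$, two lifts have $z$-vectors that are congruent modulo $2$. Their midpoint then projects into $F$, contradicting Proposition 6.

Conversely, Theorem 1 writes $F$ as a union of $n!\,B_n$ polytopes $F_r$. Choose distinct vectors $z_r\in\{0,1\}^p$, and let $\Omega$ be the convex hull of the sets $F_r\times\{z_r\}$. The $z_r$ are vertices of the cube, so the nonempty integer slices of $\Omega$ are exactly the $F_r$. ∎

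## 6. Squares: proof of Theorem 2

Every sequence pair is a strategy. Theorem 1 therefore gives $n!\,B_n$ strategies that attain $L_n^*$ at all positive side vectors, and by continuity at all side vectors. This is the upper bound. The lower bound rests on a second family of certificates.

**Proposition 10.** For every $K\ge1$ there are a number $L$ and $(K^2)!$ nonincreasing side vectors of length $(K+2)^2+5$ with the following properties. Each vector can be packed in a square of side $L$. The midpoint of any two of them cannot.

Suppose that $L_n^*$ is a minimum of convex functions. None of them can attain $L_n^*$ at two of these vectors, because it would then be at most $L$ at their midpoint. For large $n$, take $K=\lfloor\sqrt{n-5}\rfloor-2$ and pad the vectors with zeros. Then $n-K^2=O(\sqrt n)$, so the number of functions is at least
$$(K^2)!\ge n!/n^{\,n-K^2}=n!\,2^{-O(\sqrt n\log n)}.$$
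It remains to prove Proposition 10.

### 6.1 The side vectors

Put
$$h=K+2,\quad U=4h,\quad u=hU-1,\quad L=3u,\quad Q=3^{K^2},\quad Z=h^2Q,$$
and let $A=\{3^0,3^1,\dots,3^{K^2-1}\}$. Every subset sum of $A$ lies in $[0,Q)$.

Take any of the $(K^2)!$ arrangements of $A$ as a matrix $(a_{ij})_{1\le i,j\le K}$. Let $r_i$ and $c_j$ be its row and column sums. Extend it to rows $0,\dots,K$ and columns $0,\dots,K+1$ by
$$
\begin{aligned}
a_{0j}&=Qj &&(1\le j\le K), & a_{i0}&=-Z-Qi &&(0\le i\le K),\\
a_{0,K+1}&=Z-QK(K+1)/2, && & a_{i,K+1}&=Z+Qi-r_i &&(1\le i\le K).
\end{aligned}
$$
Every row now sums to $0$. Each entry of the last column is larger than every entry outside that column.

Define the partial sums $X_{ij}=\sum_{j'\le j}a_{ij'}$ and $Y_{ij}=\sum_{i'\le i}a_{i'j}$, with empty sums equal to $0$. They satisfy the following bounds.

- For $0\le j\le K$, we have $X_{0j}\ge -Z$, and $X_{ij}\in[-Z-Qi,\,-Z-Qi+Q)$ when $i\ge1$.
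- For $0\le i\le K$, we have $Y_{i0}<0$ and $Y_{i,K+1}\ge Q(K+1)$, and $Y_{ij}\in[Qj,\,Qj+Q)$ when $1\le j\le K$.

Hence
$$X_{i+1,j}\le X_{ij},\qquad Y_{ij}<Y_{i,j+1}.\tag{2}$$
Let $\gamma_j=Y_{Kj}$ be the column sums. They add up to $0$, and $\gamma_j=Qj+c_j$ for $1\le j\le K$.

The squares are:

- five *frame squares*, of sides $2u-1,\ u+1,\ u,\ u,\ u$;
- $h(h-1)$ *tiles*, of sides $U+\varepsilon a_{ij}$;
- $h$ *stoppers*, of sides $U-2-\varepsilon\gamma_j$.

The sides at $\varepsilon=0$ are called *nominal*. Fix $\varepsilon>0$ so small that, for every arrangement, the absolute deviations from the nominal sides add up to less than $\frac14$.

Identify the tiles that come from $A$ by their values. The only sides that then depend on the arrangement are those involving some $r_i$ or $c_j$. Since $r_i,c_j\in(0,Q)$, the sorted order of the sides is the same for every arrangement. So the midpoint of two sorted vectors is obtained by replacing each $r_i$ and $c_j$ by its average over the two arrangements.

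### 6.2 Each vector can be packed

Put the square of side $2u-1$ in the lower left corner and the square of side $u+1$ in the lower right corner. Put the three squares of side $u$ along the top. This leaves a free rectangle of width $u+1=hU$ and height $u-1=hU-2$.

In coordinates local to this rectangle, place tile $(i,j)$ at
$$
[\,jU+\varepsilon X_{i,j-1},\ (j+1)U+\varepsilon X_{ij}\,]\times[\,iU+\varepsilon Y_{i-1,j},\ (i+1)U+\varepsilon Y_{ij}\,].
$$
Tiles in the same row or column do not overlap. Neither do tiles whose indices differ by at least $2$ in some coordinate. By (2), tile $(i,j)$ is south of tile $(i+1,j+1)$, and tile $(i+1,j)$ is west of tile $(i,j+1)$. Each row ends exactly at $x=hU$.

Put stopper $j$ on top of column $j$, centred at $x=(j+\frac12)U$. Its top edge is at height $hU-2$, and it is horizontally separated from all squares of the other columns. This completes the packing.

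### 6.3 No midpoint can be packed

Suppose that the midpoint of the vectors of two arrangements can be packed in $[0,L]^2$. Write $\bar r_i,\bar c_j,\bar\gamma_j$ for the averaged parameters. We show that the two arrangements are equal.

**Step 1: rounding.** We use Badger's weighted-chain comparison [4, §2.2]. Take a sequence pair that represents the packing. Each of its horizontal or vertical chains has true side sum at most $L$. Its nominal side sum is an integer less than $L+1$, so it is also at most $L$.

Give each nominal square, as its $x$-coordinate, the largest nominal side sum of a horizontal chain that precedes it. Define the $y$-coordinates likewise. This packs the nominal squares in $[0,L]^2$ with integer coordinates, and the same sequence pair represents the new packing.

Number the rows and columns of unit cells $1,\dots,3u$. Squares that meet a common row are horizontally related in the sequence pair. Squares that meet a common column are vertically related. Therefore:

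$(*)$ In the nominal packing, the *true* sides of the squares that meet any one row or column add up to at most $L$.

**Step 2: the frame.** Let $G$ and $D$ be the squares of sides $2u-1$ and $u+1$. Their sides add up to $3u$. By symmetry we may assume that $G$ occupies columns $1,\dots,2u-1$ and that $D$ occupies columns $2u,\dots,3u$. Call the latter columns the *corridor*.

At most one square of side $u$ lies inside the corridor, because two of them and $D$ would all meet column $2u+1$. The other squares of side $u$ lie above or below $G$. There is no room for both positions to occur, so after a reflection they lie above $G$. They then meet all of the rows $2u+1,\dots,3u-1$, and $G$ meets all of the rows $2,\dots,2u-1$.

If a square of side $u$ lies inside the corridor, then the upper of this square and $D$ meets row $2u+1$. The upper one cannot be $D$, since that row already meets two squares of side $u$. So in every case the three squares of side $u$ fill row $2u+1$. Call them $E,F,C$ from left to right. Both $E$ and $F$ lie above $G$.

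In each column outside the corridor, $G$ together with $E$ or $F$ covers all but one cell. So all tiles and stoppers lie in the corridor. Each of them shares a column with both $C$ and $D$. They therefore use only the *free* rows, those that meet neither $C$ nor $D$. There are $u-1=hU-2$ free rows.

**Step 3: the grid.** Number the corridor columns $1,\dots,hU$ from the left, and mark the multiples of $U-2$. There are $h$ marked columns, since $(h+1)(U-2)>hU$. Number the free rows $1,\dots,hU-2$ from the bottom, and mark the $h-1$ multiples of $U$.

Every tile or stopper meets a marked column. A marked column meets at most $h$ of these squares, and at most $h-1$ tiles. In total there are $h^2$ such squares, of which $h(h-1)$ are tiles. So each of them meets exactly one marked column, and each marked column meets $h-1$ tiles and one stopper. Each marked column also meets $C$ and $D$.

Every tile meets exactly one marked row. By counting, the tiles correspond bijectively to the crossings of marked rows and marked columns.

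We claim that each marked row meets $G$. Its $h$ tiles fill the corridor, so it misses $F$, which meets column $2u$. Hence it is not among the rows $2u+1,\dots,3u-1$. It has free rows both above and below it, so it is not row $1$ or row $3u$. Nor is it row $2u$: if that row is free, then $C$ occupies all the rows above it. The remaining rows all meet $G$, which proves the claim.

**Step 4: the equations.** Say that a tile of true side $U+\varepsilon a$ has *value* $a$. Apply $(*)$ to the marked rows and columns.

- The tile values in a marked row add up to at most $0$.
- The tile values in the marked column of stopper $j$ add up to at most $\bar\gamma_j$.

All the tile values add up to $0$, and so do the $\bar\gamma_j$. Hence all these inequalities are equalities.

The number $\bar\gamma_{K+1}$ is the sum of the $K+1$ largest values, namely those from the last matrix column. So the marked column of stopper $K+1$ contains exactly those tiles, and each marked row contains exactly one of them.

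Every other value either belongs to $A$ or is a multiple of $Q$. Reduce the equalities modulo $Q$. Since $\bar r_i$, $\bar c_j$ and all subset sums of $A$ lie in $[0,Q)$, we find that every $\bar r_i$ and every $\bar c_j$ is a subset sum of $A$.

Let $S,S'\subseteq A$ be the $i$th rows of the two arrangements. Then for some $S''\subseteq A$,
$$\sum_{a\in S}a+\sum_{a\in S'}a=2\bar r_i=2\sum_{a\in S''}a .$$
Uniqueness of base-$3$ expansions gives $S=S'$. The same argument applies to the columns. So each element of $A$ has the same row and the same column in both arrangements, and the arrangements are equal.

This proves Proposition 10 and Theorem 2. ∎

## References

1. E. Ackerman, G. Barequet, R. Y. Pinter, *On the number of rectangulations of a planar point set*, J. Combin. Theory Ser. A 113 (2006), 1072–1091.
2. S. Avgustinovich, S. Kitaev, A. Valyuzhenich, *Avoidance of boxed mesh patterns on permutations*, Discrete Appl. Math. 161 (2013), 43–51.
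3. M. Badger, *Axis-parallel square packing with an exact formula for optimal packing of seven squares*, arXiv:2610.22622 (2026).
4. M. Badger, *An exact formula for optimal axis-parallel packing of eight squares*, arXiv:2610.28504 (2026).
5. F. R. K. Chung, R. L. Graham, V. E. Hoggatt, M. Kleiman, *The number of Baxter permutations*, J. Combin. Theory Ser. A 24 (1978), 382–394.
6. M. Jerrum, *Complementary partial orders and rectangle packing*, technical report, University of Edinburgh, 1985.
7. S. Law, N. Reading, *The Hopf algebra of diagonal rectangulations*, J. Combin. Theory Ser. A 119 (2012), 788–824.
8. M. Lubin, J. P. Vielma, I. Zadik, *Mixed-integer convex representability*, Math. Oper. Res. 47 (2022), 720–749.
9. H. Murata, K. Fujiyoshi, S. Nakatake, Y. Kajitani, *VLSI module placement based on rectangle-packing by the sequence-pair*, IEEE Trans. CAD 15 (1996), 1518–1524.
10. Z. C. Shen, C. C. N. Chu, *Bounds on the number of slicing, mosaic, and general floorplans*, IEEE Trans. CAD 22 (2003), 1354–1361.
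11. J. Silvanus, *Improved Cardinality Bounds for Rectangle Packing Representations*, doctoral thesis, University of Bonn, 2019.
12. J. Silvanus, J. Vygen, *Few sequence pairs suffice: representing all rectangle placements*, SIAM J. Discrete Math. 34 (2020), 2017–2032; arXiv:1708.09779.
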